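# The exact complexity of reachability in interrupt timed automata with auxiliary clocks and parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that existential, universal and robust reachability for parametric interrupt timed automata are EXPSPACE-complete. The upper bound holds for every first-order property of the set of parameter valuations that reach the target, even with polynomial guards and updates. Hardness holds with no parameters and one auxiliary clock, and also with multiplicative parameters and no auxiliary clock. For the original model, without parameters or auxiliary clocks, we prove that reachability is NEXPTIME-complete. With additive parameters and no auxiliary clocks, universal reachability is complete for coNEXPTIME^NP.

## 1. Introduction

Interrupt timed automata (ITA) [1] are stopwatch automata whose clocks are arranged in priority levels.

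### Previous results

- Bérard, Haddad and Sassolas [2] put reachability for ITA without auxiliary clocks in NEXPTIME. They left matching lower bounds open.
- Bérard, Haddad, Jovanović and Lime [3] treat auxiliary clocks and parametric ITA (PITA). They prove a 2-EXPTIME bound for reachability, also with additive parameters. For multiplicative parameters they prove a 2-EXPSPACE bound for (scoped) existential, universal and robust reachability. Their lower bound is PSPACE.
- Bérard, Haddad, Picaronny, Safey El Din and Sassolas [4] introduced polynomial ITA (PolITA), which can treat parameters as clocks, and obtained a 2-EXPTIME bound. Auxiliary clocks and updates of lower-level clocks are not in the basic PolITA syntax; they are treated there as decidable extensions.
- Bérard and Haddad [5] improved the bound for reachability in PolITA to EXPSPACE and gave a PSPACE lower bound.

To our knowledge, no lower bound above PSPACE was known for any of these reachability problems.

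### New results

Section 2 defines *general automata*, which allow parameters, auxiliary clocks, lower-level updates and polynomial expressions together. It also defines *queries*, which are first-order sentences about the set of parameter valuations reaching the target.

**Theorem A.** Existential, universal and robust reachability for PITA, with or without a first-order scope, are EXPSPACE-complete. More precisely:

1. Deciding a given query on a given general automaton is in EXPSPACE.
2. Reachability is EXPSPACE-hard for ITA with no parameters and a single auxiliary clock.
3. All three unscoped problems are EXPSPACE-hard for PITA with no auxiliary clocks.

Write $\Pi_2^{\rm EXP}$ for $\mathrm{coNEXPTIME}^{\rm NP}$.

**Theorem B.** For automata without auxiliary clocks:

1. Reachability for ITA is NEXPTIME-complete, as are existential and robust reachability for additive PITA. The lower bound also holds for PolITA.
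2. Universal reachability for additive PITA is $\Pi_2^{\rm EXP}$-complete, already with one parameter.

Thus each unscoped problem below is complete for the class shown, under polynomial-time reductions.

| Parameters and problem | No auxiliary clock | With auxiliary clocks |
|---|---|---|
| None | NEXPTIME | EXPSPACE |
| Additive: existential, robust | NEXPTIME | EXPSPACE |
| Additive: universal | $\Pi_2^{\rm EXP}$ | EXPSPACE |
| Multiplicative: all three | EXPSPACE | EXPSPACE |

All the lower bounds are new. Theorem A(1) extends the bound of [5] from reachability in PolITA to arbitrary queries on general automata. The NEXPTIME upper bound for ITA is from [2], and the additive existential one follows from [2] and the reduction in [3]. The number of levels is part of the input throughout.

## 2. The model

A **general automaton** has parameters $p=(p_1,\dots,p_m)$ and levels $1,\dots,n$. Level $k$ has a set $X_k$ of clocks, consisting of a *main* clock $x_k$ and possibly some *auxiliary* clocks. Each state has a level and an *active* clock of that level. There is an initial state and a set of target states. A *level-$k$ term* is a polynomial in $\mathbb Q[p,x_1,\dots,x_{k-1}]$.

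A transition from a state of level $k$ to one of level $k'$ has *height* $h=\min(k,k')$. It carries a guard and a simultaneous update $u$.

- The guard is a conjunction of atoms $g\bowtie0$, with $\bowtie\in\{<,\le,=,\ge,>\}$. Either $g\in\mathbb Q[p,x_1,\dots,x_{k-1},z]$ for some $z\in X_k$, or $g=z-z'$ with $z,z'\in X_k$.
- For $z\in X_i$ with $i\le h$, the expression $u(z)$ is $z$, a level-$i$ term, or another clock of $X_i$. For $z=x_i$, the last option requires $i=k=k'$.
- For clocks of levels above $h$, $u(z)=0$.

Fix a parameter valuation $\pi\in\mathbb R^m$. A *configuration* $(q,v)$ is a state with a real clock valuation that vanishes above the level of $q$. A time step adds a nonnegative real to the active clock only. A discrete step takes a transition whose guard holds and applies its update. Initially all clocks are zero. Let $\mathrm{Reach}(\mathcal A)\subseteq\mathbb R^m$ be the set of valuations under which a target is reachable.

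A **PITA** is a general automaton whose expressions have degree at most one in the clocks. It is **additive** if they have total degree at most one, and an **ITA** if also $m=0$. These are the models of [3]. An automaton is **flat** if each transition of height $h$ leaves all clocks of levels below $h$ unchanged.

Existential, universal and robust reachability ask, respectively, whether $\mathrm{Reach}(\mathcal A)$ is nonempty, equals $\mathbb R^m$, or has nonempty interior. A *scope* restricts the valuations by a first-order formula over the reals. A **query** is a first-order sentence over $(\mathbb R,+,\times,<)$ with an additional $m$-ary predicate $\mathrm{Reach}$, applied to variables. All the problems above, scoped or not, are queries. For example, robust reachability is

$$\exists p\ \exists\varepsilon>0\ \forall p'\ \Big(\bigwedge_i|p_i-p_i'|<\varepsilon\ \to\ \mathrm{Reach}(p')\Big).$$

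Let $N$ be the input size, with coefficients in binary and exponents in unary. Write $\|f\|$ for the sum of the absolute values of the coefficients of $f$. The polynomials of the automaton have degree at most $N$, norm at most $2^N$, and a common denominator $\delta\le2^N$.

Call an object **printable** if a deterministic machine can output it using work space $2^{\mathrm{poly}(N)}$. Its length may be doubly exponential. We use the usual composition principle: a chain of polynomially many transducers with a common space bound $2^{\mathrm{poly}(N)}$ can be run in space $2^{\mathrm{poly}(N)}$, by recomputing intermediate bits on demand.

## 3. Flattening

We first postpone lower-level updates by recording them in the control state. The idea comes from [2, 4]. We need to bound the size of each record.

**Lemma 1.** For every general automaton $\mathcal A$ there is a printable flat automaton $\mathcal B$, with the same clocks and parameters, such that $\mathrm{Reach}(\mathcal B)=\mathrm{Reach}(\mathcal A)$. If $\mathcal A$ is additive, then $\mathcal B$ is additive and computable in time $2^{\mathrm{poly}(N)}$.

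*Proof.* Let $\kappa=1$ in the additive case and $\kappa=N$ otherwise. Put $e_0=0$ and $e_i=1+\kappa e_{i-1}$. Let $T_i$ be the set of level-$i$ terms $f$ such that

$$\deg f\le Ne_i,\qquad \|f\|\le2^{Ne_i},\qquad \delta^{e_i}f\text{ has integer coefficients}.$$

In the additive case also require $\deg f\le1$.

If $C$ is a level-$i$ term of $\mathcal A$ and $f_j\in T_j\cup\{x_j\}$ for $j<i$, then

$$C(p,f_1,\dots,f_{i-1})\in T_i.\tag{1}$$

Indeed, each monomial of $C$ has at most $\kappa$ clock factors, and the norm is submultiplicative. Members of $T_i$ have descriptions of length $2^{\mathrm{poly}(N)}$. In the additive case $e_i=i$, and the descriptions have polynomial length.

A state of $\mathcal B$ is a pair $(q,\sigma)$, with the level $k$ and active clock of $q$. Here $\sigma$ is a substitution that fixes the clocks of levels at least $k$. For $i<k$ it satisfies $\sigma(x_i)\in T_i\cup\{x_i\}$, and $\sigma(y)\in T_i\cup X_i$ for auxiliary $y\in X_i$. The initial substitution is the identity. The pair is a target when $q$ is.

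Take a transition $q\to q'$ of height $h$, with guard $\varphi$ and update $u$. Put $\tau(z)=u(z)[\sigma]$. Give $\mathcal B$ a transition $(q,\sigma)\to(q',\sigma')$ with guard $\varphi[\sigma]$, defined as follows.

- Below level $h$, clocks are unchanged and $\sigma'(z)=\tau(z)$.
- From level $h$ upwards, the update is $z:=\tau(z)$ and $\sigma'(z)=z$.

By (1), $(q',\sigma')$ is a state. The transition is flat. It obeys the syntax because $\sigma$ never replaces a main clock by an expression containing an auxiliary clock.

Let $((q,\sigma),\hat v)$ represent $(q,v)$, where $v(z)$ is the value of $\sigma(z)$ at $(\pi,\hat v)$. Corresponding guards have the same truth value. After corresponding transitions, the represented value of $z$ is $\tau(z)(\pi,\hat v)=u(z)(\pi,v)$, as required. Time steps also correspond, because the active clock is fixed by $\sigma$ and occurs in no other $\sigma(z)$. Hence the reachability sets agree.

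Enumerating all substitutions gives the stated resource bounds. ∎

## 4. The EXPSPACE upper bound

As in [4], we use a cylindrical decomposition to obtain a finite quotient. We compute it in small space, in the spirit of [6], and then evaluate the query on a second decomposition.

We use three published results.

**Thom's lemma** [7, Chapter 5]. If a finite family of real univariate polynomials is closed under differentiation, each sign vector defines the empty set, a point or an open interval.

**Collins's projection theorem** [8; 7, Chapter 5]. For finite $F\subset\mathbb Z[\bar s,t]$, let $\mathrm{Proj}(F)\subset\mathbb Z[\bar s]$ consist of the coefficients in $t$ of members of $F$ and the principal subresultant coefficients of all pairs $(g,g')$ and $(g,\partial g/\partial t)$. Here $g,g'$ range over the truncations in $t$ of members of $F$. Suppose $\mathrm{Proj}(F)$ has constant signs on a connected semialgebraic set $S$. Then there are continuous functions $\xi_1<\dots<\xi_l$ on $S$ such that $F$ has constant signs on each of their graphs, and on each band into which these graphs cut $S\times\mathbb R$.

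**Enumeration of sign vectors** ([9, Proposition 4.1], in the work-space form stated in [10]). Given $s$ integer polynomials in $r$ variables in dense representation, of degree at most $d$ and coefficient length at most $L$, their realizable sign vectors can be listed in work space $(\log L)[r\log(sd)]^{O(1)}$.

In particular, the realizable sign vectors of a printable family in polynomially many variables, with doubly exponential degrees, are printable.

### 4.1 Cylindrical families

**Lemma 2.** Let $r\le\mathrm{poly}(N)$, and let $G_j\subset\mathbb Z[t_1,\dots,t_j]$, for $1\le j\le r$, be printable in dense representation. There are families $G_j\subseteq F_j\subset\mathbb Z[t_1,\dots,t_j]$, printable in dense representation, with the following properties.

Suppose $a,a'\in\mathbb R^{j-1}$ give the same signs to $F_1\cup\dots\cup F_{j-1}$. Call an increasing bijection $\theta$ of $\mathbb R$ a *matching* if

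$$\operatorname{sgn}f(a,t)=\operatorname{sgn}f(a',\theta(t))\qquad(f\in F_j,\ t\in\mathbb R).$$

1. A matching exists.
2. Suppose two finite real tuples $(b_i)$ and $(b'_i)$ are ordered in the same way, including equalities, and $(a,b_i)$ and $(a',b_i')$ give the same signs to $F_j$ for every $i$. Then some matching sends every $b_i$ to $b_i'$.

*Proof.* Put $F_{r+1}=\emptyset$. For $j=r,\dots,1$, let $F_j$ be the closure of $G_j\cup\mathrm{Proj}(F_{j+1})$ under $\partial/\partial t_j$.

Suppose $K\ge2$ bounds the number, the degrees and the logarithms of the norms of the polynomials in $G_j$ and $F_{j+1}$. The projection has $K^{O(1)}$ members. Each is a determinant of order at most $2K$, whose entries are coefficients in $t_{j+1}$ multiplied by integers at most $K$. Hence $F_j$ satisfies the same bounds with $K^c$ in place of $K$, for an absolute constant $c$. After $r$ rounds the bound is still $K_*=2^{2^{\mathrm{poly}(N)}}$.

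Kronecker substitution reduces these determinants to integer determinants with entries of $K_*^{O(r)}$ bits. Integer determinants are computable in polylogarithmic space [11]. Each round therefore uses space $(r\log K_*)^{O(1)}$, and all the $F_j$ are printable.

Call a nonempty set defined by a sign vector on $F_1\cup\dots\cup F_j$ a *$j$-cell*. We show by induction that cells are connected. The unique $0$-cell is a point. If a $(j-1)$-cell $S$ is connected, Collins's theorem applies to $F_j$ over $S$. Each $j$-cell above $S$ is then a union of graphs and bands. By Thom's lemma these are consecutive, so their union is connected.

For (1), take an increasing piecewise affine bijection sending each $\xi_i(a)$ to $\xi_i(a')$.

For (2), Thom's lemma partitions the lines above $a$ and $a'$ into points and open intervals, one for each realized sign vector. A matching maps each piece onto the piece with the same signs. On an open interval we may replace it by any increasing bijection onto the same image. In particular, we may prescribe finitely many values in an order-preserving way. ∎

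### 4.2 A finite quotient

Let $\mathcal B$ be the flat automaton of Lemma 1. Apply Lemma 2 to the variables $p_1,\dots,p_m,x_1,\dots,x_n$. Take $G_j=\emptyset$ for $j\le m$. Let $G_{m+k}$ contain the following, multiplied by positive integers to clear denominators:

- the polynomial $x_k$;
- $g(p,x_1,\dots,x_k)$, for each guard atom $g(p,x_1,\dots,x_{k-1},z)\bowtie0$ at level $k$;
- $x_k-C$, for each term $C$ assigned to a clock of level $k$.

Put $\Phi_0=F_1\cup\dots\cup F_m$ and

$$\Phi_k=\Phi_{k-1}\cup\{f(p,x_1,\dots,x_{k-1},z):f\in F_{m+k},\,z\in X_k\}\cup\{z-z':z,z'\in X_k\}.$$

Write $(\pi,v)\equiv_k(\pi',v')$ if the two points give the same signs to $\Phi_k$. When $\equiv_{k-1}$ holds, Lemma 2 applies to $a=(\pi,v(x_1),\dots,v(x_{k-1}))$ and the corresponding $a'$. Call the resulting matchings *$k$-matchings*. We have three facts.

**(a)** Given $\equiv_{k-1}$, the relation $\equiv_k$ holds exactly when some $k$-matching sends $v(z)$ to $v'(z)$ for all $z\in X_k$. This follows from Lemma 2(2).

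**(b)** Every $k$-matching fixes $0$ and sends $C(a)$ to $C(a')$, for each term $C$ assigned to a level-$k$ clock. This holds because it preserves the zeros of $x_k$ and $x_k-C$.

**(c)** If $\equiv_k$ holds and both valuations vanish above level $k$, then $\equiv_n$ holds. This follows level by level from Lemma 2(1), (a) and (b).

**Lemma 3.** Let $(q,v)$ and $(q,v')$ be configurations of $\mathcal B$ with $(\pi,v)\equiv_n(\pi',v')$. For every step $(q,v)\to(q_1,v_1)$ under $\pi$, there is a step $(q,v')\to(q_1,v_1')$ under $\pi'$ with $(\pi,v_1)\equiv_n(\pi',v_1')$.

*Proof.* Suppose a time step at level $k$ raises the active clock $z$ to $s$. Choose a $k$-matching $\theta$ as in (a). Since $\theta(s)\ge v'(z)$, the other configuration can raise $z$ to $\theta(s)$. Now apply (a) and (c).

Suppose a transition of height $h$ is taken. It is enabled in both configurations, because the signs of $\Phi_n$ determine its guard. By flatness it changes nothing below level $h$. Choose an $h$-matching as in (a). Each new value at level $h$ is an old value at that level or the value of an assigned term. By (b), the same matching relates the new values. Higher clocks become zero, so (a) and (c) apply again. ∎

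**Lemma 4.** $\mathrm{Reach}(\mathcal A)$ is a union of sets defined by sign vectors of $\Phi_0$. The list of these sign vectors is printable.

*Proof.* Form a graph whose vertices are pairs of a state of $\mathcal B$ and a realizable sign vector of $\Phi_n$. Put an edge wherever, for some $\pi$, a step joins configurations with those states and signs.

To print this graph, introduce a copy $z^+$ of each clock $z$. Let $\Psi$ consist of:

- $\Phi_n$ and its copy in the new clocks, with the same parameters;
- all differences $z^+-g$, where $g$ is $0$, a clock, or the right-hand side of an update, with denominators cleared.

For given $q,q_1$, the signs of $\Psi$ at $(\pi,v,v_1)$ determine whether $(q,v)$ is a configuration and whether $(q,v)\to(q_1,v_1)$ is a step. They also determine the two vertices. Enumerating the realizable sign vectors of $\Psi$ therefore prints all edges.

Fix a realizable sign vector $\gamma$ of $\Phi_0$. By (c), all $\pi$ with signs $\gamma$ have the same initial vertex. It is the vertex with the initial state whose sign vector extends $\gamma$ and makes every clock zero.

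Every run projects to a path in the graph. By Lemma 3, every path from this vertex lifts to a run under every such $\pi$. So it suffices to test whether this vertex reaches a target vertex. The graph has doubly exponential size, and Savitch's algorithm [12] performs the test in exponential space. ∎

### 4.3 Proof of Theorem A(1)

Put the query in prenex form $Q_1t_1\cdots Q_rt_r\,\chi$. Let $G_r$ contain the polynomials of $\chi$. For each atom $\mathrm{Reach}(t_{i_1},\dots,t_{i_m})$, add all $f(t_{i_1},\dots,t_{i_m})$ with $f\in\Phi_0$. By Lemma 4, the signs of $G_r$ determine the truth of $\chi$, and this truth value is computable in exponential space.

Apply Lemma 2 again, with $G_j=\emptyset$ for $j<r$, and enumerate the realizable sign vectors of the new family $F_1\cup\dots\cup F_r$. Their restrictions to $F_1\cup\dots\cup F_j$, for $0\le j\le r$, form a printable tree of depth $r$.

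By Lemma 2(1), every point realizing a node extends to a point realizing any given child. Thus $Q_jt_j$ can be evaluated by quantifying over the children of the current node. Depth-first evaluation stores $r$ indices of exponential length, and so uses exponential space. ∎

## 5. The upper bounds of Theorem B

The next lemma is a version of the short-run argument of [2].

**Lemma 5.** Consider a flat automaton with $n$ levels, $E$ transitions and no auxiliary clocks. If a target is reachable under $\pi$, it is reachable in fewer than $(E+1)^{2n}$ discrete steps.

*Proof.* Take a run to a target with the fewest discrete steps. Consider a segment, from one discrete step to another, in which all transitions have height at least $h$. The clocks below level $h$ are constant on it.

A transition of height $h$ that assigns a term to $x_h$ occurs at most once in the segment. Otherwise the configurations after two occurrences would be equal, and the run could be shortened.

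These assignments split the segment into at most $E+1$ pieces, on each of which $x_h$ is nondecreasing. Suppose a transition of height $h$ occurs twice in one piece. If its destination has level $h$, the configurations after the two occurrences differ only by an increase of $x_h$. A delay can then replace the steps between them. Otherwise its source has level $h$, and the same applies to the configurations before the two occurrences. Both cases contradict minimality.

The segment thus has at most $E+(E+1)E=(E+1)^2-1$ steps of height $h$. Let $L_h$ be the greatest number of discrete steps in such a segment. Then $L_h+1\le(E+1)^2(L_{h+1}+1)$ and $L_{n+1}=0$. The bound follows. ∎

Let $\mathcal A$ be additive without auxiliary clocks, and construct $\mathcal B$ in exponential time. For a path $\rho$ of $\mathcal B$ from the initial state to a target, let $R_\rho$ be the set of valuations under which $\rho$ can be executed. By Lemma 5, $\mathrm{Reach}(\mathcal A)$ is the union of the $R_\rho$ over paths of length at most $L=2^{\mathrm{poly}(N)}$.

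Introduce unknowns $y$ for the delays and clock values along $\rho$. Then

$$R_\rho=\{\pi:\exists y\ \ Dy\lhd b(\pi)\},$$

where $D$ is rational, $b$ is affine, and each row of $\lhd$ is $<$ or $\le$. This system has exponential size.

**Existential reachability.** Guess $\rho$ and solve the linear system in $(\pi,y)$. This is in NEXPTIME.

**Robust reachability.** A finite union of convex sets has nonempty interior exactly when one of them does. A convex set has nonempty interior exactly when it contains $\pi,\pi+\varepsilon\mathbf e_1,\dots,\pi+\varepsilon\mathbf e_m$ for some $\pi$ and $\varepsilon>0$. After guessing $\rho$, this is again one linear feasibility problem of exponential size.

**Universal reachability.** By Motzkin's transposition theorem [13], $\pi\in R_\rho$ exactly when every extreme ray $\lambda$ of $\{\lambda\ge0:\lambda D=0\}$ satisfies $\lambda b(\pi)\ge0$, with strict inequality if $\lambda$ is nonzero on a strict row. By Cramer's rule these rays have generators of exponential bit length. Hence $\mathrm{Reach}(\mathcal A)$ is a Boolean combination of linear inequalities, each of exponential bit length.

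A feasible system of strict and weak linear inequalities has a rational solution of length polynomial in the dimension and the largest length of one inequality [13, §10.2]. So if the complement of $\mathrm{Reach}(\mathcal A)$ is nonempty, it contains a rational $\pi$ of exponential length.

To refute universality, guess this $\pi$. Then ask whether $\mathcal B$ has a path to a target, of length at most $L$, that is executable under $\pi$. With $\mathcal B$ explicit and $L$ in unary, this is an NP question. Universality is therefore in $\Pi_2^{\rm EXP}$. ∎

## 6. Reading digits, and the lower bounds of Theorem B

### 6.1 Levels as a call stack

A **program** is a finite list of predicates over $\mathbb R_{\ge0}$. Each is defined as the disjunction of clauses

$$R(\bar a)\ \Leftarrow\ \varphi\wedge R_1(\bar t_1)\wedge\dots\wedge R_s(\bar t_s).$$

Here $\varphi$ is a conjunction of linear constraints, the $\bar t_i$ are tuples of affine expressions, and the $R_i$ precede $R$ in the list. Variables other than $\bar a$ are existentially quantified over $\mathbb R_{\ge0}$. Predicates are false on negative arguments.

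Call a level *idle* if its only clock is never read. A *call* $q\xrightarrow{R(\bar t)}q'$ joins two states of an idle level $k$, with $\bar t$ affine in $p,x_1,\dots,x_{k-1}$. It can be traversed exactly when $R(\bar t)$ holds, and it changes no clock below level $k$.

**Lemma 6.** Calls to a program can be implemented in polynomial time by adding levels above $k$. The added part has linear guards, no auxiliary clocks, and no updates except the compulsory zeroing of higher levels.

*Proof.* Give each predicate $R$ a block of consecutive levels. It has one level for a return address $r_R$, one for each argument and local variable, and an idle level on top. Place the blocks of earlier predicates above those of later ones.

On the idle level of the block, put an entry state and an exit state. For each clause, join them by a path that tests $\varphi$ and then makes the clause's calls in order.

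Number all call sites, including those just introduced. Implement site number $c$, calling $R(\bar t)$, as follows. From its source, ascend through a private chain of states, one on each level of the block of $R$. From the last, enter the entry state of $R$ under the guard

$$r_R=c\ \wedge\ \bar a=\bar t.$$

From the exit state of $R$, add a transition to the destination of the call, guarded by $r_R=c$.

The block's clocks are zero when the call begins, so the delays in the chain choose arbitrary nonnegative values for them. The entry guard fixes the arguments and return address and leaves the local variables free. Until the call returns, all clocks below the block's idle level stay frozen. By induction along the list of predicates, the exit can be reached exactly when some clause is satisfied. The return address forces the correct destination.

The construction has polynomial size. ∎

### 6.2 Access to exponentially many digits

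Fix a base $\beta\ge2$. For $a\in[0,1)$ and $i\ge0$, write $a[i]=\lfloor\beta^{i+1}a\rfloor\bmod\beta$. Given $\ell$, consider the following program, with one clause for each $e\in\{0,\dots,\beta-1\}$ wherever $e$ occurs:

$$
\begin{aligned}
S_0(a,b)&\Leftarrow b=\beta a-e\ \wedge\ b<1,\\
S_{j+1}(a,b)&\Leftarrow S_j(a,c)\wedge S_j(c,b),\\
I_0(a,i,b)&\Leftarrow i=0\ \wedge\ b=a\ \wedge\ a<1,\\
I_{j+1}(a,i,b)&\Leftarrow I_j(a,i,b),\\
I_{j+1}(a,i,b)&\Leftarrow I_j(a,i-2^j,c)\wedge S_j(c,b),\\
\mathrm{Dig}(a,i,d)&\Leftarrow d=e\ \wedge\ e\le\beta b<e+1\ \wedge\ I_\ell(a,i,b).
\end{aligned}
$$

Let $s(a)=\beta a\bmod1$ on $[0,1)$. By induction, $S_j$ is the graph of the $2^j$-th iterate of $s$. Likewise, $I_j(a,i,b)$ says that $a\in[0,1)$, that $i$ is an integer in $[0,2^j)$, and that $b=s^i(a)$. Therefore

$$\mathrm{Dig}(a,i,d)\iff a\in[0,1),\quad i\in\{0,\dots,2^\ell-1\},\quad a[i]=d.$$

The program has size polynomial in $\ell$.

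Programs can also quantify universally over an exponential range. For an integer $K\le2^\ell$, define

$$A_0(i,\bar a)\Leftarrow R(i,\bar a),\qquad A_0(i,\bar a)\Leftarrow i\ge K,$$
$$A_{j+1}(i,\bar a)\Leftarrow A_j(i,\bar a)\wedge A_j(i+2^j,\bar a).$$

Then $A_\ell(0,\bar a)$ says that $R(i,\bar a)$ holds for all integers $0\le i<K$.

Recursive doubling of this kind goes back to Savitch [12] and to Fischer and Rabin [14]. See [15] for a related hardness result on recursion-free Horn clauses over the integers.

### 6.3 The reductions

Let $\mathcal L\in\Pi_2^{\rm EXP}$. By the standard quantifier characterization, there are a deterministic polynomial-time one-tape machine $M$ and a length $K=2^{\mathrm{poly}(|\omega|)}$ such that

$$\omega\in\mathcal L\iff\forall f\in\{0,1\}^K\ \exists g\in\{0,1\}^K:\ M\text{ accepts }\omega\#f\#g.$$

Represent the computation by the usual $W\times W$ tableau, with $W=2^{\mathrm{poly}(|\omega|)}$, over a fixed alphabet $\{0,\dots,\beta-1\}$. The outer columns contain border symbols. Each other entry below the first row is a fixed function of the three entries above it. Acceptance is indicated by a fixed symbol at a fixed position of the last row.

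Define $\mathrm{Acc}(a)$ to say that there is $t\in[0,1)$ whose base-$\beta$ digits $t[rW+i]$, for $0\le r,i<W$, satisfy these conditions:

1. The border, transition and acceptance rules hold.
2. The first row is the initial configuration on $\omega\#f\#g$, for some $f,g\in\{0,1\}^K$.
3. The word $f$ consists of the first $K$ binary digits of $a$.

These amount to polynomially many finite disjunctions of conjunctions of digit tests, each under at most two bounded universal quantifiers. By Section 6.2, $\mathrm{Acc}$ has a program of polynomial size.

Take an initial state and a target on an idle level, and one parameter $p$. Join them by transitions guarded by $p<0$ and by $p\ge1$, and by the call $\mathrm{Acc}(p)$. Lemma 6 gives an additive PITA without auxiliary clocks. Every $f$ is a binary prefix of some $p\in[0,1)$, so the target is universally reachable exactly when $\omega\in\mathcal L$.

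For $\mathcal L\in\mathrm{NEXPTIME}$, omit $f$, $a$ and $p$, and keep only the call. The result is an ITA with no auxiliary clocks and only compulsory updates, so it is also a PolITA. Adding an unused parameter gives hardness for existential and robust reachability. This completes Theorem B. ∎

## 7. The EXPSPACE lower bounds

We reduce from the following standard EXPSPACE-complete problem. The input is a deterministic Turing machine $M$ with tape alphabet $\{0,1\}$ and an integer $\ell\ge1$ in unary. The tape has $W=2^\ell$ cells, initially zero, and the head starts at cell $0$. Does $M$ accept without leaving the tape?

Main clocks on levels that contain no states serve as registers. They never advance, but higher levels can test and update them. With $\ell$ Boolean registers we can store an integer in $[0,W)$. Its value is a linear expression in the registers, and incrementing or decrementing it takes $O(\ell)$ transitions.

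Both reductions use two such counters: the head position $H$ and an index $i$. The state of $M$ is kept in the control state. The automata start on a high level with all clocks zero. If an initial state on level 1 is required, prepend one with a transition that resets $x_1$.

### 7.1 One auxiliary clock: proof of Theorem A(2)

Put the counters on levels $1,\dots,2\ell$. Level $k=2\ell+1$ has a main clock $x$ and the only auxiliary clock $y$. The control runs on the idle level $k+1$, from which it can call $\mathrm{Dig}(x,i,d)$ in base 2.

The clocks $x,y$ hold two numbers $a,b$, representing the old and new tapes. The control state remembers which clock holds which. To read the number held in $y$, the automaton performs a *swap*. It descends to level $k$, takes a transition within that level with the simultaneous update $x:=y,\ y:=x$, and ascends again.

Time can pass in the two level-$k$ states of a swap. We may, however, choose their active clocks so that in both states the active clock is the one holding $b$. Such a swap *protects $a$*: it leaves $a$ unchanged and increases $b$ by an arbitrary nonnegative amount. Symmetrically, a swap can protect $b$. So we can test digits of both numbers, but one of them may drift upwards between tests.

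To detect harmful drift, we complement the stored tape at every step and scan it in both directions. Opposite scans of a changing number are an idea of Lamport [16].

The control state records whether the stored tape is the tape of $M$ or its complement. A step of $M$ then has the following form, for bits $d,d'$ determined by the instruction and this parity. The old stored word $w$ must have $w_H=d$, and the new word $w'$ is given by

$$w'_H=d',\qquad w'_i=1-w_i\quad(i\ne H).\tag{2}$$

Define a procedure $\mathrm{Compare}(i)$. If $i=H$, it tests $a[i]=d$ and $b[i]=d'$. Otherwise it guesses a bit $c$ and tests $a[i]=c$ and $b[i]=1-c$. A failed test blocks the run.

One machine step is simulated as follows.

0. Choose an instruction for the current machine state. Reset $b$ to zero and swap, protecting $a$. This gives $b$ an arbitrary nonnegative value.
1. Protecting $a$, run $\mathrm{Compare}(i)$ for $i=0,1,\dots,W-1$.
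2. Protecting $b$, run $\mathrm{Compare}(i)$ for $i=W-1,\dots,1,0$.
3. Exchange the names $a,b$. Update the machine state, the parity and $H$, blocking if the head leaves the tape.

**Lemma 7.** Suppose a step starts with $a\in[0,1)$, whose first $W$ digits form $w$. The step can be completed exactly when $w_H=d$. Whenever it is completed, $b$ lies in $[0,1)$ after phase 2, and its first $W$ digits satisfy (2).

*Proof.* If $w_H=d$, choose $b$ according to (2) in phase 0 and let no further time pass on level $k$. All tests then succeed.

Conversely, suppose all tests succeed. The number $a$ has a constant value $a_*$ throughout phase 1, with prefix $w$. The number $b$ has a constant value $b_*\in[0,1)$ throughout phase 2; call its length-$W$ prefix $w'$. The tests at $H$ give $w_H=d$ and $w'_H=d'$.

Suppose (2) fails, and let $i\ne H$ be least with $w_i=w'_i$. For every $j<i$, phase 1 found digit $j$ of $b$ equal to $w'_j$, and phase 2 found digit $j$ of $a$ equal to $w_j$. We use the fact that the numbers with a given binary prefix form an interval.

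*Case $w_i=w'_i=0$.* Let $b_j$ be the value of $b$ when its digit $j$ is tested in phase 1. Then

$$b_0\le b_1\le\dots\le b_i\le b_*.$$

For $j<i$, the number $b_j$ has prefix $w'_0\cdots w'_j$. This follows by induction: for $j>0$ it lies between $b_{j-1}$ and $b_*$, which share the prefix $w'_0\cdots w'_{j-1}$, and its next digit was tested.

In the same way, $b_i$ has prefix $w'_0\cdots w'_{i-1}$. Its next digit was tested to be $1-w_i=1$, whereas that of $b_*$ is $0$. So $b_i>b_*$, a contradiction.

*Case $w_i=w'_i=1$.* Let $a_j$ be the value of $a$ when its digit $j$ is tested in phase 2. That scan runs backwards, so

$$a_*\le a_i\le\dots\le a_1\le a_0.$$

The same induction shows that $a_i$ has prefix $w_0\cdots w_{i-1}$. Its next digit was tested to be $1-w'_i=0$, whereas that of $a_*$ is $1$. So $a_i<a_*$, again a contradiction. ∎

Initially $a=0$ represents the blank tape. By Lemma 7, the automaton reaches an accepting machine state between simulated steps exactly when $M$ accepts. It has polynomial size by Lemma 6. This proves Theorem A(2). With an unused parameter, it also gives every lower bound in the last column of the table. ∎

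### 7.2 No auxiliary clocks: proof of Theorem A(3)

Use parameters $p_1,\dots,p_\ell$ and the nonempty open set

$$U=\{p:\ p_1>2,\quad p_{j+1}>p_j^2\ \ (1\le j<\ell)\}.$$

Encode binary words of length $2^j$ by

$$V_0(d)=d,\qquad V_j(ss')=V_{j-1}(s)+p_jV_{j-1}(s')\quad(|s|=|s'|=2^{j-1}).$$

**Claim.** For $p\in U$, distinct words of length $2^j$ have values at distance at least 1. For $j<\ell$, all these values lie in $[0,p_{j+1}-1]$.

This is clear for $j=0$. Assume it for $j-1$. If two words have equal second halves, their first halves give the required distance. Otherwise their distance is at least $p_j-(p_j-1)=1$. Every value is nonnegative and at most $(p_j-1)+p_j(p_j-1)=p_j^2-1$. This proves the claim. In particular, $V_\ell$ is injective.

All states of the automaton lie on an idle top level. Below it are the counters $H,i$, Boolean registers $r_1,\dots,r_\ell$, and the following registers in increasing order of level:

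$$a_0,b_0,a_0',b_0',\ \ a_1,b_1,a_1',b_1',\ \ \dots,\ \ a_\ell,b_\ell,\ \ c.$$

The register $c$ holds the code of the current tape. Its initial value $0$ is the code of the blank tape.

For each instruction of $M$, reading $d$ and writing $d'$, define the following procedures.

$\mathrm{Gen}_0$ sets $(a_0,b_0):=(d,d')$ if $i=H$. Otherwise it sets this pair nondeterministically to $(0,0)$ or $(1,1)$. It then increments $i$ modulo $W$.

For $j\ge1$, $\mathrm{Gen}_j$ does the following.

1. Set $r_j:=0$ and run $\mathrm{Gen}_{j-1}$.
2. Set $a'_{j-1}:=a_{j-1}$ and $b'_{j-1}:=b_{j-1}$.
3. Set $r_j:=1$ and run $\mathrm{Gen}_{j-1}$.
4. Set $a_j:=a'_{j-1}+p_ja_{j-1}$ and $b_j:=b'_{j-1}+p_jb_{j-1}$.

There is only one copy of $\mathrm{Gen}_{j-1}$ per instruction, and its exit tests $r_j$ to decide where to return. It does not modify $r_j$, $a'_{j-1}$ or $b'_{j-1}$. Every assignment is linear in main clocks of strictly lower levels. So these procedures form a legal PITA of polynomial size.

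Run $\mathrm{Gen}_\ell$ from $i=0$. By induction on the procedures, its possible results are exactly the pairs

$$(a_\ell,b_\ell)=(V_\ell(w),V_\ell(w')),$$

where $w_H=d$, $w'_H=d'$, and the two words agree elsewhere. It ends with $i=0$.

To simulate a machine step, choose an instruction for the current machine state and run $\mathrm{Gen}_\ell$. Test $a_\ell=c$ and assign $c:=b_\ell$. Then update the machine state and $H$, blocking if the head leaves the tape. For $p\in U$, injectivity forces $w$ to be the current tape. The simulation is therefore exact.

Guard the start of the simulation by $p\in U$. The reachability set is then $U$ if $M$ accepts and empty otherwise. This proves hardness of existential and robust reachability.

For universal reachability, add transitions from the initial state directly to a target, one for the negation of each inequality defining $U$. The reachability set is now $\mathbb R^\ell$ exactly when $M$ accepts. This completes Theorem A. ∎

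## 8. Concluding remarks

Taking $M$ to be a binary counter in Section 7 gives automata of size polynomial in $\ell$ whose shortest runs to the target are doubly exponential in $\ell$. So an exponential bound on run length, as in Lemma 5, fails with one auxiliary clock. It also fails when multiplicative parameters are combined with lower-level updates. This is why Section 4 searches a quotient graph instead.

For basic PolITA, with neither auxiliary clocks nor lower-level updates, we raise the lower bound from PSPACE to NEXPTIME but do not determine the exact complexity.
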